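\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\inv}{^{-1}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\cs}{{\mathcal{S}}}
\newcommand{\cn}{{\mathcal{N}}}
\newcommand{\cm}{{\mathcal{M}}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\n}{\underline{n}}
\newcommand{\abar}{\overline{A}}
\newcommand{\xbar}{\overline{X}}
\newcommand{\an}{^{an}}
\newenvironment{pf}{\par\noindent{\bf Proof: }}{\hfill$\Box$\par\medskip}

\begin{document}

\title{An elementary proof of the seminorm compactification
of the Bruhat-Tits building of PGL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\small
Werner compactified the building of $PGL(V)$ by gluing compactified
apartments. She proved that the result is compact and contractible, that
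$PGL(V)$ acts continuously on it, and that it is equivariantly homeomorphic
to the space of seminorms on $V$ up to scaling. We deduce all of this from
two short basis exchange arguments, without using the structure theory of
buildings. We also recover her extension of Drinfeld's reduction map to
projective space.

\centerline{{\bf 2020 MSC:} 20E42, 20G25}

\normalsize
\section*{Introduction}

Let $V$ be a finite-dimensional vector space over a non-archimedean local
field. The building $X$ of $PGL(V)$ is obtained by gluing apartments with the
help of root groups, and by \cite{goi} and \cite{brti} its points are the
norms on $V$ up to scaling. In \cite{we2}, Werner applies the gluing
procedure to compactified apartments. Her main result (Theorems 4.1, 4.2 and
5.1 there) says that the glued space $\xbar$ is a contractible
compactification of $X$ with a continuous $PGL(V)$-action, and that it is
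equivariantly homeomorphic to the space $\cs$ of seminorms up to scaling.

The purpose of this paper is to prove this result, Theorem \ref{main} below,
directly from the definitions. The proof in \cite{we2} takes compactness,
contractibility, product decompositions of the gluing groups $P_x$ and a
mixed Bruhat decomposition from \cite{we1}. It obtains the continuity of the
action by analysing convergent sequences in the sets $NP_x$, and only then
compares $\xbar$ with $\cs$. A second approach is due to R\'emy, Thuillier
and Werner \cite{rtw}, sections 2 and 3. They compare both the glued
compactifications of \cite{we3} and the space $\cs$ with closures of the
building in Berkovich flag varieties. Compactness of $\cs$ itself is shown
for all complete non-archimedean fields in \cite{bkkuv}, where seminorms
serve as the definition of the compactified building.

We use two facts of linear algebra instead. The first is that a shortest
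basis of a lattice diagonalizes a given seminorm. This makes the map
$\xbar\to\cs$ surjective. The second is that two diagonalizing bases differ,
up to order and scaling, by elementary matrices preserving the seminorm.
This makes the map injective. Neither proof treats boundary points
separately. A continuous bijection from a quasi-compact space to a Hausdorff
space is a homeomorphism, so the remaining assertions can be checked on
$\cs$. There the continuity of the action follows from one inequality, and a
contraction is given by $\ga\mapsto\max\{\ga,t\|\cdot\|\}$. The mixed Bruhat
decomposition needed in \cite{we2} and the description of $X$ by norms come
out as consequences.

For norms, the two facts belong to the classical theory, see \cite{goi},
\cite{brti} and \cite{pa}. The proof of the first follows the idea of a
reduced basis in the non-archimedean geometry of numbers, cf.\ \cite{ma}.
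The proof of the second is Gauss-Jordan elimination with weighted pivots;
elementary operations between orthogonal bases of $p$-adic lattices also
occur in \cite{zdw}. Our contribution is the observation that these
arguments, carried out for seminorms, suffice for the whole theorem. In the
last section we treat the reduction map, following \cite{be2}, \cite{we2}
and \cite{rtw}.

\section{Notation}

Let $K$ be a non-archimedean local field with ring of integers $R$,
normalized valuation $v$ and absolute value $|\la|=q^{-v(\la)}$, where $q$
is the order of the residue field. We fix a basis $v_1,\ldots,v_n$ of the
$K$-vector space $V$ and use it to identify $GL(V)$ with $GL_n(K)$. Put
$\n=\{1,\ldots,n\}$ and $\|\sum_i\la_iv_i\|=\max_i|\la_i|$.

The group $G=PGL(V)$ carries the quotient topology. Its subgroups $T$ and
$N$ are the images of the diagonal and of the monomial matrices. For
$i\neq j$ and $\omega\in K$, the elementary matrix $e_{ij}(\omega)$ sends
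$v_j$ to $v_j+\omega v_i$ and fixes the other basis vectors.

\section{Seminorms and bases}

By a seminorm we mean a non-zero function $\ga:V\to\R_{\geq0}$ with
\[\ga(\la w)=|\la|\ga(w)\quad\mbox{and}\quad
\ga(w+w')\leq\max\{\ga(w),\ga(w')\}\]
for $\la\in K$ and $w,w'\in V$. It is a norm if it vanishes only at $0$. It
is canonical with respect to a basis $w_1,\ldots,w_n$ if
$\ga(\sum_i\la_iw_i)=\max_i|\la_i|\ga(w_i)$ for all $\la_i\in K$.

Let $\cs'\subseteq\R^V$ be the space of seminorms with the topology of
pointwise convergence, and let $\cs=\cs'/\R_{>0}$ be the quotient space. We
write $\{\ga\}$ for the class of $\ga$, and $\cn\subseteq\cs$ for the set of
classes of norms. The rule $g\ga=\ga\circ g\inv$ defines actions of $GL(V)$
on $\cs'$ and of $G$ on $\cs$.

\begin{prop}\label{top}
i) The evaluation map $\cs'\times V\to\R$ and the action $G\times\cs\to\cs$
are continuous.

ii) The space $\cs$ is Hausdorff and contractible, and $\cn$ is dense in it.
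\end{prop}

\begin{pf}
The function $c(\ga)=\max_i\ga(v_i)$ is continuous on $\cs'$. We have
$\ga\leq c(\ga)\|\cdot\|$, and in particular $c(\ga)>0$.

i) For $\ga,\ga'\in\cs'$ and $w,w'\in V$ the triangle inequality gives
\[|\ga(w)-\ga'(w')|\leq c(\ga)\|w-w'\|+|\ga(w')-\ga'(w')|.\]
Hence evaluation is continuous at $(\ga',w')$. So
$(g,\ga)\mapsto\ga(g\inv w)$ is continuous for every $w$, which means that
$GL(V)$ acts continuously on $\cs'$. The projections $GL(V)\to G$ and
$\cs'\to\cs$ are open, being quotients by group actions. Their product is
therefore a quotient map, and $G$ acts continuously on $\cs$.

ii) The map $\{\ga\}\mapsto\ga/c(\ga)$ is a homeomorphism from $\cs$ onto
the subspace $\{c=1\}$ of the Hausdorff space $\cs'$; its inverse is the
projection. The maximum of two seminorms is a seminorm, so that
\[H_t(\ga)=\max\{\ga,\,t\|\cdot\|\},\qquad 0\leq t\leq1,\]
maps $\{c=1\}$ to itself. Its value at any vector is continuous in
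$(t,\ga)$. Thus $H$ is a homotopy from the identity to the constant map with
value $\|\cdot\|$. As $H_t(\ga)$ is a norm for $t>0$, the set $\cn$ is
dense.
\end{pf}

Put $Q=\R_{\geq0}^n\setminus\{0\}$. The seminorms which are canonical with
respect to $v_1,\ldots,v_n$ are exactly the functions
\[\ga_b\Big(\sum_i\la_iv_i\Big)=\max_i|\la_i|b_i,\qquad b\in Q.\]

\begin{prop}\label{exist}
Every seminorm $\ga$ is equal to $g\ga_b$ for some $g\in GL_n(R)$ and some
$b\in Q$.
\end{prop}

\begin{pf}
Since $\ga$ is continuous and $GL_n(R)$ is compact, the lattice
$Rv_1+\ldots+Rv_n$ has an $R$-basis $w_i=gv_i$ for which $\sum_i\ga(w_i)$ is
minimal. It suffices to show that $\ga$ is canonical with respect to this
basis.

Otherwise some $w=\sum_i\la_iw_i$ satisfies
$\ga(w)<M:=\max_i|\la_i|\ga(w_i)$. This inequality remains true when we
delete from $w$ all terms with $|\la_i|\ga(w_i)<M$. Having done so, choose
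among the remaining indices one, say $j$, with $|\la_j|$ maximal. Replacing
$w_j$ by $w/\la_j$ gives another $R$-basis, and
$\ga(w/\la_j)<M/|\la_j|=\ga(w_j)$. This contradicts minimality.
\end{pf}

For $b\in Q$ we consider the subgroup
\[E_b=\big\langle\,e_{ij}(\omega): i\neq j,\ |\omega|b_i\leq b_j\,\big\rangle\]
of $GL(V)$. A generator $e_{ij}(\omega)$ changes the coordinate $\la_i$ of a
vector into $\la_i+\omega\la_j$. Since $|\omega\la_j|b_i\leq|\la_j|b_j$, it
does not increase $\ga_b$, and neither does its inverse $e_{ij}(-\omega)$.
Hence $E_b$ fixes $\ga_b$.

\begin{prop}\label{exchange}
Let $g\in GL(V)$, and assume that $\ga_b$ is canonical with respect to
$gv_1,\ldots,gv_n$. Then the coset $E_b\,g$ contains a monomial matrix.
\end{prop}

\begin{pf}
As $E_b$ fixes $\ga_b$, every matrix in $E_b\,g$ satisfies the hypothesis.
We clear the columns one after another. Let $1\leq k\leq n$, and suppose
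that the first $k-1$ columns of $g$ are multiples of the vectors $v_i$,
$i\in J$, for a set $J$ of $k-1$ indices. Write
\[w=gv_k=\sum_i\la_iv_i\quad\mbox{and}\quad w'=\sum_{i\notin J}\la_iv_i.\]
Then $w'-w$ is a linear combination of $gv_1,\ldots,gv_{k-1}$. Hence
$w'\neq0$, and the hypothesis gives $\ga_b(w)\leq\ga_b(w')$. Among the
indices $j\notin J$ with $\la_j\neq0$ choose one with $|\la_j|b_j$ maximal.
Then
\[|\la_i|b_i\leq\ga_b(w)\leq\ga_b(w')=|\la_j|b_j
\qquad\mbox{for all }i\in\n,\]
so that $u=\prod_{i\neq j}e_{ij}(-\la_i/\la_j)$ lies in $E_b$. This matrix
fixes $v_i$ for $i\in J$ and maps $w$ to $\la_jv_j$. Thus the first $k$
columns of $ug$ are multiples of distinct basis vectors, and we continue
with $ug$ in place of $g$.
\end{pf}

\section{The compactified apartment}

We recall the definitions of \cite{we2}, section 3, in coordinates. For
$\emptyset\neq I\subseteq\n$ put $A_I=\R^I/\R(1,\ldots,1)$. This is the real
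cocharacter space of the diagonal torus in
$PGL(V/\langle v_i:i\notin I\rangle)$. The apartment is $A=A_{\n}$, and
$\abar$ is the disjoint union of all the $A_I$. The group $N$ acts on
$\abar$: the matrix ${\rm diag}(t_1,\ldots,t_n)$ translates $A_I$ by
$(-v(t_i))_{i\in I}$, and permutation matrices permute the indices.

Let $s_I:A\to A_I$ forget the coordinates outside $I$, and let
$\Delta_I\subseteq A$ be the image of
$\{z\in\R^n_{\geq0}:z_i=0\mbox{ for }i\in I\}$. The topology of $\abar$ is
generated by the open subsets of $A$ and the sets
\[\Gamma_U^I=\bigcup_{I\subseteq J\subseteq\n}s_J(U+\Delta_I),\]
where $\emptyset\neq I\neq\n$ and $U\subseteq A$ is open and bounded.

We parametrize all the $A_I$ at once by the map
\[p:Q\longrightarrow\abar,\qquad
p(b)=(-\log_qb_i)_{i\in I}\in A_I\quad\mbox{for } I=\{i:b_i>0\}.\]
It is surjective, and its fibres are the rays $\R_{>0}b$. Hence
\[\varphi:\abar\longrightarrow\cs,\qquad\varphi(p(b))=\{\ga_b\},\]
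is well-defined and injective. It is also $N$-equivariant: on both sides
${\rm diag}(t_1,\ldots,t_n)$ replaces $b_i$ by $b_i/|t_i|$, and a
permutation matrix permutes the $b_i$ in the same way.

\begin{prop}\label{simplex}
The map $p$ is continuous and open. Hence $\abar\simeq Q/\R_{>0}$ is a
compact simplex with interior $A$, and $\varphi$ is continuous.
\end{prop}

\begin{pf}
The restriction $p:\R_{>0}^n\to A$ is continuous and open for the usual
topology on $A$. By the definition of $\Gamma_U^I$, we have
$p(b)\in\Gamma_U^I$ if and only if there is some $d\in p\inv(U)$ with
\begin{equation}\label{box}
b_i=d_i\ \mbox{ for }i\in I\qquad\mbox{and}\qquad
b_i\leq d_i\ \mbox{ for }i\notin I.
\end{equation}
Since $p\inv(U)$ is open, we can make the inequalities strict by enlarging
the $d_i$ for $i\notin I$. Then every $b'$ near $b$ satisfies (\ref{box})
as well, after replacing $d_i$ by $b_i'$ for $i\in I$. So
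$p\inv(\Gamma_U^I)$ is open, and $p$ is continuous.

Now let $b\in Q$ have support $I\neq\n$. The sets
\[B=\{d\in Q:|d_i-b_i|<\varepsilon\mbox{ for all }i\},\qquad
0<\varepsilon<\min_{i\in I}b_i,\]
form a neighbourhood basis at $b$. The set
$U=p(\{d\in B:d_i>\varepsilon/2\mbox{ for }i\notin I\})$ is open and bounded
in $A$, and (\ref{box}) shows that $p(B)=\Gamma_U^I$. So $p$ is open.

Finally, $\varphi\circ p$ is continuous, because $b\mapsto\ga_b(w)$ is
continuous for each $w\in V$.
\end{pf}

\section{Gluing the apartments}

The following groups are those of \cite{we2}, section 4. The roots are the
linear forms $a_{ij}(z)=z_i-z_j$ on $A$, for $i\neq j$. For $x\in\abar$ put
\[f_x(a_{ij})=\inf\big\{t\in\R:x\in\overline{\{z\in A:a_{ij}(z)\geq-t\}}\big\}
\ \in\ \R\cup\{\pm\infty\}.\]
Let $U_x\subseteq G$ be generated by all $e_{ij}(\omega)$ with
$v(\omega)\geq f_x(a_{ij})$, let $N_x$ be the stabilizer of $x$ in $N$, and
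put $P_x=U_xN_x$.

The half-space $\{a_{ij}\geq-t\}$ consists of the points $p(d)$ with
$d\in\R^n_{>0}$ and $d_i\leq q^td_j$. By Proposition \ref{simplex} its
closure is given by the same inequality on $Q$. Indeed, this condition is
closed, and a solution $d\in Q$ is the limit of the positive solutions
$d+\varepsilon d'$, where $d'$ is a fixed positive solution. For $x=p(b)$ we
obtain $f_x(a_{ij})=\inf\{t:b_i\leq q^tb_j\}$. So $v(\omega)\geq f_x(a_{ij})$
is equivalent to $|\omega|b_i\leq b_j$, also when $b_i$ or $b_j$ vanishes.
In other words,
\begin{equation}\label{UE}
U_{p(b)}\mbox{ is the image of }E_b\mbox{ in }G.
\end{equation}

The gluing relation on $G\times\abar$ is
\[(g,x)\sim(h,y)\iff mx=y\mbox{ and }g\inv hm\in P_x\mbox{ for some }m\in N.\]

\begin{thm}\label{fibres}
We have $(g,x)\sim(h,y)$ if and only if $g\varphi(x)=h\varphi(y)$. Moreover,
$P_x$ is the stabilizer of $\varphi(x)$ in $G$. In particular, $P_x$ is a
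group and $\sim$ is an equivalence relation.
\end{thm}

\begin{pf}
Write $x=p(b)$. By (\ref{UE}) and the $N$-equivariance of $\varphi$, every
element of $P_x$ fixes $\varphi(x)$. Hence $(g,x)\sim(h,y)$ implies
$h\varphi(y)=hm\varphi(x)=g\varphi(x)$.

Conversely, assume that $g\varphi(x)=h\varphi(y)$, and let $g'\in GL(V)$
represent $g\inv h$. Then $\ga_b\circ g'$ represents $\varphi(y)$, so that
$\ga_b$ is canonical with respect to $g'v_1,\ldots,g'v_n$. By Proposition
\ref{exchange} and (\ref{UE}), we can write $g\inv h=um\inv$ with $u\in U_x$
and $m\in N$. Now
\[\varphi(y)=mu\inv\varphi(x)=\varphi(mx).\]
Therefore $y=mx$ and $g\inv hm=u\in P_x$, as required.

For $g=1$ and $y=x$ this argument shows that an element $h$ fixing
$\varphi(x)$ has the form $um\inv$ with $u\in U_x$ and $m\in N_x$. So it
lies in $P_x$.
\end{pf}

Let $Z$ be the subgroup of $T$ acting trivially on $A$, that is, the image
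of the diagonal matrices in $GL_n(R)$. Put $U_0^\wedge=U_0Z$, where
$0=p(1,\ldots,1)$ is the origin of $A$. By Gaussian elimination over the
local ring $R$, every matrix in $GL_n(R)$ is a product of matrices
$e_{ij}(\omega)$ with $\omega\in R$, followed by a diagonal matrix. Hence by
(\ref{UE}) the group $U_0^\wedge$ is the image of $GL_n(R)$, and it is
compact. The building and Werner's compactification are, by definition, the
quotient spaces
\[X=(G\times A)/\!\sim\qquad\mbox{and}\qquad
\xbar=(U_0^\wedge\times\abar)/\!\sim.\]

\section{Identification of $\xbar$ with the space of seminorms}

We write $[u,x]$ for the point of $\xbar$ given by $(u,x)$. The action of
$g\in G$ on $\xbar$ is defined in \cite{we2} by the rule
\begin{equation}\label{action}
g[u,x]=[u',mx],\quad\mbox{where }gu=u'mh\mbox{ with }
u'\in U_0^\wedge,\ m\in N,\ h\in P_x.
\end{equation}
That this rule makes sense is part of the main theorem.

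\begin{thm}[Werner]\label{main}
i) The inclusion $U_0^\wedge\subseteq G$ and the map
$\pi(g,x)=g\varphi(x)$ induce homeomorphisms
\[\xbar\longrightarrow(G\times\abar)/\!\sim\ \longrightarrow\cs.\]

ii) We have $G=U_0^\wedge NP_x$ for all $x\in\abar$. The rule (\ref{action})
defines a continuous action $G\times\xbar\to\xbar$, for which $\xbar\to\cs$
is equivariant.

iii) The space $\xbar$ is compact, Hausdorff and contractible. The building
$X$ is embedded $G$-equivariantly in $\xbar$ as an open, dense subspace,
which corresponds to $\cn$.
\end{thm}

\begin{pf}
i) The map $\pi:G\times\abar\to\cs$ is continuous by Propositions \ref{top}
and \ref{simplex}. By Theorem \ref{fibres} both arrows are well-defined
continuous injections. Their composition is surjective by Proposition
\ref{exist}, so both are bijective. Since $U_0^\wedge\times\abar$ is compact
and $\cs$ is Hausdorff, the composition is a homeomorphism. Hence so is each
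of the two arrows.

ii) Given $g\in G$ and $x\in\abar$, part i) provides
$(u',y)\in U_0^\wedge\times\abar$ with $(g,x)\sim(u',y)$. Then
$g\inv u'm\in P_x$ for some $m\in N$, so that $g\in u'mP_x$. Thus a
decomposition as in (\ref{action}) always exists. For any such decomposition
\[u'\varphi(mx)=u'mh\varphi(x)=g\,u\varphi(x).\]
So (\ref{action}) is the action of $G$ on $\cs$, transported to $\xbar$. It
is therefore well-defined, and it is continuous by Proposition \ref{top}.

iii) The seminorm $\ga_b$ is a norm if and only if $p(b)\in A$. Hence
$\pi\inv(\cn)=G\times A$, which is open in $G\times\abar$. By i), $\pi$ is a
quotient map. It follows that $\cn$ is open and that the restriction
$G\times A\to\cn$ is again a quotient map. It thus induces an equivariant
homeomorphism $X\to\cn$. The other assertions follow from i), Proposition
\ref{top} and the compactness of $U_0^\wedge\times\abar$.
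\end{pf}

The seminorms with a given kernel $W$ are the norms on $V/W$. Applying iii)
to these quotients, we see that $\xbar\setminus X$ is the disjoint union of
the buildings of the groups $PGL(V/W)$ for $0\neq W\neq V$.

It is also easy to check that the topology of $X$ is the one defined by the
Bruhat-Tits metric $\delta$, which is $G$-invariant and euclidean on $A$.
For $x=p(b)\in A$ the stabilizer $P_x$ is open, since it contains the image
of every matrix $g$ with $\ga_b(g^{\pm1}v_i)\leq b_i$ for all $i$. Hence
$G\times A\to(X,\delta)$ is continuous, and so is the identity
$X\to(X,\delta)$. The closed ball of radius $\rho$ around $0$ is the image
of the compact set $U_0^\wedge\times\{x\in A:\delta(0,x)\leq\rho\}$. So the
identity is a homeomorphism on each such ball, and hence on $X$.

\section{Extension of the reduction map}

Let $\cm$ be the space of multiplicative ultrametric seminorms on
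${\rm Sym}\,V$ which extend the absolute value of $K$ and are non-zero on
$V$, with the topology of pointwise convergence. The Berkovich space
$\PP(V)\an$ is the quotient of $\cm$ in which $\alpha$ and $\beta$ are
identified if, for some $t>0$, we have $\alpha(f)=t^{\deg f}\beta(f)$ for
all homogeneous $f$. It is Hausdorff, see \cite{be1} and \cite{be2}.

We identify $\xbar$ with $\cs$. Restriction from ${\rm Sym}\,V$ to $V$ gives
a continuous, $G$-equivariant map
\[r:\PP(V)\an\longrightarrow\xbar.\]
The preimage of $X=\cn$ consists of the points lying on no $K$-rational
hyperplane. This is Drinfeld's domain $\Omega\an$, and on it $r$ is by
definition the reduction map of \cite{dr} and \cite{be2}. The next statement
is \cite{we2}, Proposition 6.1. The use of maximality in its proof is taken
from \cite{rtw}, section 3.

\begin{prop}
The map $r$ has a continuous, $G$-equivariant section $j$, which maps
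$\xbar$ homeomorphically onto a closed subset of $\PP(V)\an$.
\end{prop}

\begin{pf}
For $b\in Q$ put
\[\alpha_b\Big(\sum_\kappa c_\kappa v_1^{\kappa_1}\cdots v_n^{\kappa_n}\Big)
=\max_\kappa|c_\kappa|\,b_1^{\kappa_1}\cdots b_n^{\kappa_n},\]
with $0^0=1$. This seminorm is multiplicative, by Gauss' lemma if all $b_i$
are positive and by continuity in general. By the ultrametric inequality it
is the largest element of $\cm$ restricting to $\ga_b$. For $g\in GL(V)$ it
follows that $\alpha_b\circ g\inv$ is the largest element of $\cm$
restricting to $g\ga_b$, so it depends only on $g\ga_b$. Scaling $b$ does
not change its class in $\PP(V)\an$. By Proposition \ref{exist}, sending
$\{g\ga_b\}$ to this class defines an equivariant map $j$ on all of $\xbar$,
and $r\circ j$ is the identity.

For fixed $f\in{\rm Sym}\,V$, the value $\alpha_b(g\inv f)$ is a maximum of
finitely many continuous functions of $(g,b)$. Since
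$GL(V)\times Q\to G\times\abar\to\cs$ is a quotient map by Proposition
\ref{simplex} and Theorem \ref{main}, the map $j$ is continuous. As a
continuous injection of a compact space into a Hausdorff space, it is a
closed embedding.
\end{pf}

\end{document}
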